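\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\bar t}

\title{On the stability of the van der Waals phases of charged
topological dilaton black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The van der Waals phase diagram of $(n+1)$-dimensional charged
topological dilaton black holes is usually found by comparing members of
one exact family of solutions. We compare them with all black hole
configurations having the same symmetry and asymptotics. For spherical
horizons the van der Waals diagram is the equilibrium diagram if and only
if the dilaton coupling satisfies $\alpha_*^2\le\alpha^2<1$, where
$\alpha_*^2=4/5$ for $n=3$, $(10-n)/9$ for $4\le n\le7$, and $1/(n-4)$
for $n\ge7$. For $1/n<\alpha^2<\alpha_*^2$ we prove that there are new
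static black holes, lighter than the known ones of the same entropy and
charge. For $0<\alpha^2\le1/n$ the free energy is unbounded below. Small
black holes at low pressure have growing radial modes if and only if
$n+9\alpha^2<10$. Hyperbolic horizons have a van der Waals transition
exactly when $\alpha^2>1$. It lies above the critical pressure, and no
symmetric configuration preempts it.
\end{abstract}

\section{Introduction}

A black hole has a temperature and an entropy, so one can ask which
geometry is preferred under given external conditions. In anti-de Sitter
(AdS) spacetime the answer can change abruptly. The best known examples
are the Hawking--Page transition \cite{HP} and the transition between
small and large charged black holes \cite{CEJM}. When the cosmological
constant is read as a pressure, the latter closely parallels the van der
Waals fluid \cite{KM}.

Zhao, Zhao, Ma and Zhang \cite{ZZMZ} extended this picture to the charged
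topological dilaton black holes of \cite{CHM,Sheykhi}. For spherical
horizons ($k=1$) they found the same critical point in the $P$--$V$ and
$Q$--$U$ planes, with mean field exponents. They left open the hyperbolic
case $k=-1$ and the effect of the dilaton on the phase structure. Later
work treated the coexistence curve \cite{ZZZ}, thermodynamic geometry
\cite{HSPE} and the kinetics of the transition \cite{kinetics}. With a
pressure that depends on the horizon radius \cite{DKS}, a zeroth order
transition was also reported \cite{DSM}. In \cite{DSM}, and in the
Born--Infeld extension \cite{DSD}, physical critical points are found for
spherical horizons with dilaton coupling $\alpha<1$.

These studies keep the dilaton fixed to one function of the radius.
However, the dilaton is a propagating field, and no Birkhoff theorem
fixes its profile. This matters, because theories of this type arise by
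dimensional reduction on a curved space \cite{GK}. Black holes whose
horizon is a product of spheres can be linearly unstable when the horizon
dimension is below nine \cite{GH,Hartnoll}; the perturbation equations
with charge are given in \cite{KI}. The same critical dimension governs
Ricci-flat cones \cite{HHS} and generalized Hawking--Page transitions
\cite{AUW}.

Linear theory does not determine the equilibrium state. For that one
needs a lower bound on the mass at given entropy, that is, a Penrose
inequality. The charged inequality in spherical symmetry \cite{KMM}
assumes the dominant energy condition, which fails here, and scalar
potentials are known that violate the Penrose inequality
\cite{Folkestad}.

In this paper we determine exactly when the inequality holds for
spherical horizons, and we settle the hyperbolic case. We use three known
ideas: the free energy of data that satisfy the constraints \cite{York},
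the mass as a functional of a scalar profile \cite{HHM}, and positivity
of energy from a superpotential \cite{Boucher,Townsend}. Let $G_0(T,P,Q)$
be the least free energy in the exact family. Let $G\le G_0$ be the
infimum over all black hole data with the same symmetry and asymptotics.
Define
\begin{equation}\label{astar}
\alpha_*^2(n)=
\begin{cases}
4/5, & n=3,\\
(10-n)/9, & 4\le n\le 7,\\
1/(n-4), & n\ge 7.
\end{cases}
\end{equation}
For $n\ge3$, $\alpha>0$, $\alpha^2\ne1,n$ and $T,P,Q>0$ we prove the
following.
\begin{enumerate}
\item The exact family has a critical point if and only if
$k(1-\alpha^2)>0$. For $k=-1$ and $\alpha^2>1$ the first order line lies
at $P>P_c$, and $G=G_0$ everywhere.
\item For $k=1$ and $\alpha^2<1$, one has $G=G_0$ everywhere if and only
if $\alpha\ge\alpha_*$. If $\alpha<\alpha_*$ and $P/P_c$ is small, then
$G<G_0$ throughout the small black hole phase and on the coexistence
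line.
\item If $1/n<\alpha^2<\alpha_*^2$, each of these small black holes is
heavier than a new regular static black hole with the same entropy,
charge and pressure. If $k=1$ and $\alpha^2\le1/n$, then $G=-\infty$ for
all $T,P,Q$.
\item For $k=1$ and $\alpha^2<1$, the whole exact family is free of
growing radial modes if and only if $n+9\alpha^2\ge10$. For $k\le0$ there
are no such modes.
\end{enumerate}

Section 2 gives the field equations for a general dilaton profile and
defines $G$. In section 3 we first keep the profile fixed and then let it
vary. Section 4 discusses the results. (We set
$G_{n+1}=\hbar=k_B=c=1$.)

\section{Charged Dilaton Black Holes with a General Dilaton Profile}

The theory is \cite{Sheykhi}
\begin{equation}
I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\left(R-\frac4{n-1}(\nabla\Phi)^2
-\mathcal V(\Phi)-e^{-4\alpha\Phi/(n-1)}F_{\mu\nu}F^{\mu\nu}\right),
\end{equation}
\begin{equation}\label{pot}
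\mathcal V=\frac{k(n-1)(n-2)\alpha^2}{b^2(\alpha^2-1)}\,
e^{4\Phi/[(n-1)\alpha]}+2\Lambda e^{4\alpha\Phi/(n-1)} .
\end{equation}
A shift of $\Phi$, together with a rescaling of $\Lambda$ and
$F_{\mu\nu}$, sets $b=1$. The horizon is a compact space of constant
curvature $k$, with metric $d\Omega_k^2$ and volume $\omega$. As in
\cite{ZZMZ}, the pressure is $P=-\Lambda/8\pi$ and the charge is
$Q=q\omega/4\pi$. We abbreviate
\begin{equation}
\begin{gathered}
a=\alpha^2,\qquad \ep=1-a,\qquad N=n-1,\qquad \nu=n-2+a,\\
\kappa=\frac{k(n-2)}{\ep},\qquad p=\frac{16\pi P}{N},\qquad
z=\frac{2q^2}{N}.
\end{gathered}
\end{equation}
Note that $\nu+\ep=N$ and $\nu+2\ep=n-a$.

Consider the general fields with the symmetry of $d\Omega_k^2$,
\begin{equation}
ds^2=-e^{2\zeta}h\,d\tb^{\,2}+\frac{d\rho^2}{h}+\rho^2d\Omega_k^2,
\qquad \Phi=\frac{N\alpha}{2}\chi ,
\end{equation}
where $h,\zeta,\chi$ depend on $\tb=(1+a)t$ and $x=\ln\rho$. A dot will
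always mean $\partial/\partial x$. Gauss's law fixes the electric field
in an orthonormal frame to be $qe^{2a\chi}\rho^{-N}$. Put
$\Pi=\rho\,\partial_{\tb}\chi/(e^\zeta h)$ and
$\mathcal U=a\kappa\rho^2e^{2\chi}+e^{2a\chi}(p\rho^2-z\rho^{2-2N})$.
The Einstein and dilaton equations are
\begin{equation}
\begin{gathered}
\dot h+(N-1)h+a(\dot\chi^2+\Pi^2)h=k(N-1)+\mathcal U,\qquad
\dot\zeta=a(\dot\chi^2+\Pi^2),\\
\partial_{\tb}h=-2ah\dot\chi\,\partial_{\tb}\chi,\qquad
\rho^N\partial_{\tb}\Pi=\partial_x(e^\zeta\rho^{N-1}h\dot\chi)
+\frac{e^\zeta\rho^{N-1}}{2a}\,\partial_\chi\mathcal U .
\end{gathered}
\end{equation}
We introduce new variables $u,\Delta,\sigma$ by
\begin{equation}
\chi=u-x,\qquad h=\rho^{-\nu}e^{2au}\Delta,\qquad
e^\zeta=\rho^ae^{-2au}\sigma,
\end{equation}
with $\sigma\to1$ at infinity, and the two functions
\begin{equation}\label{mu0}
\mu_0(x)=\frac\kappa\nu\rho^\nu+\frac{p}{n-a}\rho^{n-a}
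+\frac z\nu\rho^{-\nu},\qquad W(u)=\ep e^{-2au}+ae^{2\ep u}.
\end{equation}
Here $W=1+2a\ep u^2+O(u^3)$. The field equations become
\begin{align}
\dot\Delta+a(\dot u^2+\Pi^2)\Delta&=\Sigma
\equiv\dot\mu_0+\kappa\rho^\nu(W-1),\label{con}\\
\dot\sigma=a(\dot u^2+\Pi^2)\sigma,\qquad
\partial_{\tb}\Delta&=-2a\Delta\dot u\,\partial_{\tb}u,\label{sig}\\
\rho^N\partial_{\tb}\Pi&=\partial_x(\sigma\Delta\dot u)
+\frac{\kappa\sigma\rho^\nu}{2a}W'(u),\label{dil}
\end{align}
with $\Pi=\rho^N\partial_{\tb}u/(\sigma\Delta)$.

The exact black holes are
\begin{equation}
u=0,\qquad\sigma=1,\qquad\Delta=\Delta_0\equiv\mu_0(x)-\mu_0(x_+),
\end{equation}
where $\rho_+=e^{x_+}$ is the horizon radius. They take the form used in
\cite{Sheykhi,ZZMZ} with $r=\rho^{1+a}$ and $m=(1+a)^2\mu$, where
$\mu=\mu_0(x_+)$. Their mass, entropy and temperature are
\begin{equation}\label{MST}
M=\frac{(1+a)N\omega}{16\pi}\mu,\qquad S=\frac\omega4\rho_+^N,\qquad
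T=\frac{1+a}{4\pi}\tau ,
\end{equation}
where $\tau=\tau_0(x_+)$ and
\begin{equation}\label{tau}
\tau_0(x)=\rho^{-N}\dot\mu_0
=\rho^{-N-\nu}\left(\kappa\rho^{2\nu}+p\rho^{2N}-z\right).
\end{equation}
The thermodynamic volume is $V=(1+a)\omega\rho_+^{n-a}/(n-a)$. For
$\kappa>0$ the bracket in (\ref{tau}) increases with $x$ and has one zero
$x_e$, the extremal horizon.

We now enlarge the set of states. By \emph{black hole data} we mean a
number $x_+$ and a solution $(u,\Delta)$ of the constraint (\ref{con})
with $\Pi=0$, continuous on $[x_+,\infty)$ and locally Lipschitz on
$(x_+,\infty)$, such that
\begin{equation}\label{adm}
\Delta(x_+)=0,\quad \Delta>0\ \text{ for }x>x_+,\quad u(\infty)=0,\quad
\int^\infty(\rho^\nu+\rho^{n-a})\dot u^2dx<\infty .
\end{equation}
The first two conditions make $x_+$ the outermost minimal surface. The
last two require the asymptotics of the exact solution and finite energy.
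By the Cauchy--Schwarz and Hardy inequalities, $\rho^\nu u^2$ tends to
zero and is integrable at infinity. The constraint gives
$\Delta=O(\rho^\nu+\rho^{n-a})$ and
\begin{equation}\label{mdot}
\partial_x(\mu_0-\Delta)=a\Delta\dot u^2-\kappa\rho^\nu(W-1).
\end{equation}
Therefore the limit
\begin{equation}
\mu=\lim_{x\to\infty}(\mu_0-\Delta)
\end{equation}
exists. By (\ref{sig}) it is conserved when no flux crosses infinity. We
define $M$ and $S$ for general data by (\ref{MST}). At a bath temperature
$T=(1+a)\tau/4\pi$ the free energy is
\begin{equation}\label{G}
G(T,P,Q)=\inf\,(M-TS)=\frac{(1+a)N\omega}{16\pi}\,
\inf\left(\mu-\frac\tau N\rho_+^N\right),
\end{equation}
where the infimum runs over all black hole data. These include every
static black hole with this symmetry and these asymptotics. Restricting
the infimum to $u=0$ gives $G_0$. A nonzero $\Pi$ would only add a
nonnegative term to the lower bounds on $\mu$ derived below.

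\section{Critical Behaviour and Stability}

\subsection{The dilaton profile is fixed}\label{s1}

Differentiating (\ref{tau}) we get
\begin{equation}
\dot\tau_0=\ep\rho^\ep\,[\,p-p_s(x)\,],\qquad
p_s=\kappa\rho^{-2\ep}-\frac{N+\nu}{\ep}z\rho^{-2N},
\end{equation}
\begin{equation}
\ep\dot p_s=2\rho^{-2\ep}\left[N(N+\nu)z\rho^{-2\nu}-\ep^2\kappa\right].
\end{equation}
A critical point requires $\dot\tau_0=\ddot\tau_0=0$, that is, $p=p_s$
and $\dot p_s=0$. There is none for $\kappa\le0$. For $\kappa>0$ the
function $\ep p_s$ has one stationary point, a nondegenerate maximum,
which gives
\begin{equation}\label{crit}
\rho_c^{2\nu}=\frac{N(N+\nu)z}{\ep^2\kappa},\qquad
p_c=\frac{\nu\kappa}{N}\rho_c^{-2\ep},\qquad
\tau_c=\frac{4\nu\kappa}{N+\nu}\rho_c^{-\ep}.
\end{equation}
For $k=1$ and $a<1$ this is the critical point of \cite{ZZMZ}. But
$\kappa$ is also positive for $k=-1$ and $a>1$, and then so are all three
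critical values. In both cases $\partial_x^3\tau_0$ and
$\partial_p\dot\tau_0$ are nonzero at the critical point. The expansion
of \cite{KM,ZZMZ} therefore applies and gives the mean field exponents
$(0,\frac12,1,3)$.

Let $\kappa>0$, and let $g(x)=\mu_0-\tau\rho^N/N$. Then
$\dot g=\rho^N(\tau_0-\tau)$, and $g\to+\infty$ as $x\to\pm\infty$. If
$\ep(p_c-p)\le0$, the function $\tau_0$ is increasing and $g$ has one
minimum. If $\ep(p_c-p)>0$, the function $\tau_0$ has a local maximum at
some $\rho<\rho_c$ and a local minimum at some $\rho>\rho_c$. Both values
are positive, because $\dot\tau_0>0$ for $x\le x_e$. For $\tau$ between
them, $g$ has two local minima, at $\rho_s<\rho_c<\rho_l$.

The difference $g(x_l)-g(x_s)$ is positive at the lower end of this range
of $\tau$ and negative at the upper end. Its derivative with respect to
$\tau$ is $-(\rho_l^N-\rho_s^N)/N<0$. Thus there is exactly one
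transition temperature $T_*(P,Q)$, and
\begin{equation}
\frac{\partial T_*}{\partial P}=\frac{V_l-V_s}{S_l-S_s}>0 .
\end{equation}

We conclude that \emph{the exact family has a van der Waals transition if
and only if $k(1-\alpha^2)>0$. The coexistence line lies at $P<P_c$,
$T<T_c$ for $k=1$, and at $P>P_c$, $T>T_c$ for $k=-1$.} For example,
$n=3$, $\alpha^2=2$, $k=-1$ gives $\rho_c^6=10q^2$, $T_c=9\rho_c/5\pi$
and $P_c=3\rho_c^2/16\pi$.

\subsection{The profile is variable and $k\le0$}\label{s2}

From (\ref{mu0}),
\begin{equation}
\kappa W'=2ak(n-2)e^{-2au}(e^{2u}-1).
\end{equation}
So for $u\ne0$ the quantity $\kappa(W-1)$ has the sign of $k$, whatever
the value of $a$. For $k\le0$ both terms on the right of (\ref{mdot}) are
nonnegative. Integrating from the horizon gives $\mu\ge\mu_0(x_+)$, with
equality only for $u\equiv0$.

For $k=-1$ and $a>1$ it follows that $\mu-\tau\rho_+^N/N\ge\min g$, and
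this minimum is attained by an exact black hole. \emph{Hence $G=G_0$, and
the hyperbolic transition of section \ref{s1} is a transition between
absolute minima of the free energy (\ref{G}).}

\subsection{The profile is variable, $k=1$ and
$\alpha\ge\alpha_*$}\label{s3}

In this subsection and the next, $k=1$ and $0<a<1$. Then $\kappa>0$,
$\ep>0$ and $W\ge1$, so the two terms in (\ref{mdot}) compete. We write
\begin{equation}
C^2=a\nu .
\end{equation}

We shall use a comparison argument. For a $C^1$ function $B(x,u)\ge0$,
let $Z=B(x,u(x))-\Delta(x)$. The constraint gives
\begin{equation}\label{Z}
\dot Z+a\dot u^2Z=\mathcal DB
\equiv B_x+B_u\dot u+a\dot u^2B-\Sigma ,
\end{equation}
where subscripts denote partial derivatives. If $\mathcal DB\ge0$, then
$Z$ is nondecreasing wherever it is negative. Since $Z(x_+)\ge0$, it
follows that $Z\ge0$ everywhere.

\paragraph{The superpotential.}
We look for a $C^1$ function $w(u)$ with
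\begin{equation}\label{sup}
w=1+O(u^2),\qquad w^2-\frac{w'^2}{C^2}\ge W .
\end{equation}
First take $u\ge0$. The variable $\theta=W'/2W$ then runs over $[0,\ep)$
and obeys $\theta'=2(a+\theta)(\ep-\theta)$. For constants $s>0$ and
$\beta\ge0$ set
\begin{equation}\label{w}
w^2=\frac{W}{1-\xi^2},\qquad \xi=\frac{s\theta}{1+\beta\theta},\qquad
D=(1+\beta\theta)^2-s^2\theta^2 .
\end{equation}
Provided $D>0$, we have
\begin{equation}
\frac{w'}{w}=\theta+
\frac{2s^2\theta(a+\theta)(\ep-\theta)}{(1+\beta\theta)D}\ge0 .
\end{equation}
If $w'/w\le c\,\xi$ for a constant $c$, then (\ref{sup}) holds for every
$C\ge c$. This is the case when
\begin{equation}\label{poly}
(cs-1-\beta\theta)D-2s^2(a+\theta)(\ep-\theta)\ge0 .
\end{equation}

For $a\le1/3$ choose $s=\beta=1/(2a)$ and $c=1+a$. Then
$D=(a+\theta)/a$ and $cs-1-\beta\theta=(\ep-\theta)/(2a)$. So
(\ref{poly}) holds with equality, and $w'=c\,\xi w$.

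For $a\ge1/3$ choose $s^2=1/(2a\ep)$ and $c=\sqrt{8a\ep}$, so that
$cs=2$. Here $D>0$, because $s\theta<s\ep\le1$. With
$\beta_0=(\ep-a)/(a\ep)$, the left side of (\ref{poly}) equals
\begin{equation}
(\beta-\beta_0)\theta+(s^2-\beta^2)\theta^2(1+\beta\theta).
\end{equation}
For $a\ge1/2$ this is nonnegative with $\beta=0$. For $1/3\le a\le1/2$ it
is nonnegative with $\beta=\beta_0$, since $\beta_0^2\le s^2$ is
equivalent to $(3a-1)(3a-2)\le0$.

The function $W$ is invariant under $(a,\ep,u)\to(\ep,a,-u)$, so the half
line $u\le0$ is covered by exchanging $a$ and $\ep$. The two pieces join
with $w(0)=1$ and $w'(0)=0$. Since $(1+a)^2-8a\ep=(1-3a)^2\ge0$, a
superpotential exists on the whole line whenever
\begin{equation}\label{Cstar}
C\ge C_*\equiv
\begin{cases}
1+a,& a\le1/3,\\
\sqrt{8a\ep},& 1/3\le a\le2/3,\\
1+\ep,& a\ge2/3.
\end{cases}
\end{equation}
With $C^2=a(n-2+a)$, the three cases read
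\begin{equation}
(n-4)a\ge1,\qquad 9a\ge10-n,\qquad (n+2)a\ge4 .
\end{equation}
Intersecting each with its range of $a$, we find that $C\ge C_*$ is
equivalent to $a\ge\alpha_*^2(n)$, with $\alpha_*$ given by
(\ref{astar}).

\paragraph{The mass bound.}
Let $x_0=\max(x_+,x_e)$ and $\rho_0=e^{x_0}$, and define
\begin{equation}
j(x)=\rho^{-\nu}\left(p\rho^{2N}+\kappa\rho_0^{2\nu}-z\right),\qquad
E(x)=\int_{x_+}^x\max(j,0)\,dx .
\end{equation}
By (\ref{tau}), $j>0$ for $x>x_0$ and $j<0$ for $x_+\le x<x_0$. We take
\begin{equation}\label{B}
B=Y^2+E,\qquad
Y=\sqrt{\frac\kappa\nu}
\left(\rho^{\nu/2}w(u)-\rho_0^\nu\rho^{-\nu/2}\right).
\end{equation}
Then $2YY_x=\kappa\rho^\nu w^2-\kappa\rho_0^{2\nu}\rho^{-\nu}$, while
$\Sigma=j+\kappa\rho^\nu W-\kappa\rho_0^{2\nu}\rho^{-\nu}$. Completing
the square in $\dot u$ gives
\begin{equation}\label{squares}
\mathcal DB=\kappa\rho^\nu\left(w^2-\frac{w'^2}{C^2}-W\right)
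+a\left(Y\dot u+\frac{Y_u}{a}\right)^2+a\dot u^2E+(\dot E-j).
\end{equation}
All four terms are nonnegative, so $Z\ge0$.

For $x\ge x_0$ we have $B(x,0)=\mu_0(x)-\mu_0(x_0)$. Moreover
$B(x,u)-B(x,0)=O(\rho^\nu u^2)$, which tends to zero at infinity. Hence
$Z(\infty)=\mu-\mu_0(x_0)$, and we obtain the Penrose inequality
\begin{equation}\label{penrose}
\mu\ \ge\ \mu_0\big(\max(x_+,x_e)\big).
\end{equation}
If equality holds, (\ref{Z}) forces $Z\equiv0$ and $\mathcal DB=0$. The
third term of (\ref{squares}) then gives $u=0$ for $x\ge x_0$. So
$\Delta(x_0)=0$, which means that $x_+=x_0$ and the data are those of an
exact black hole.

Finally, $\rho_+\le\rho_0$ and (\ref{penrose}) give
$\mu-\tau\rho_+^N/N\ge g(x_0)$. \emph{Therefore $G=G_0$ for all $T,P,Q$
when $\alpha_*\le\alpha<1$, and only exact black holes attain the
minimum.}

\subsection{The profile is variable, $k=1$ and
$\alpha<\alpha_*$}\label{s4}

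Fix $x_+>x_e$. Then $\Sigma\ge\dot\mu_0>0$, so every Lipschitz profile
with the falloff (\ref{adm}) defines black hole data. Let
$\sigma=\exp(-a\int_x^\infty\dot u^2dx)$. The constraint reads
$\partial_x(\sigma\Delta)=\sigma\Sigma$. Integrating
$\partial_x[\sigma(\Delta_0-\Delta)]$ gives
\begin{align}
\mu-\mu_0(x_+)&=\int_{x_+}^\infty\sigma
\left[a\dot u^2\Delta_0-\kappa\rho^\nu(W-1)\right]dx\label{mass1}\\
&=\int_{x_+}^\infty
\left[(1-\sigma)\dot\mu_0-\sigma\kappa\rho^\nu(W-1)\right]dx.\label{mass2}
\end{align}
The second form follows from $\Delta_0=\int_{x_+}^x\dot\mu_0\,dx$ by
exchanging the order of integration.

\paragraph{A scale invariant problem.}
Let $\phi(X)$ be Lipschitz, constant for large negative $X$ and zero for
large positive $X$. Define
\begin{equation}
J[\phi]=\int_{-\infty}^\infty
\exp\left(X-C^2\int_X^\infty\phi_X^2\right)
\left(W(\phi)-1-C^2\phi_X^2\right)dX .
\end{equation}
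We show that $J[\phi]>0$ for some $\phi$ whenever $C<C_*$.

If $C^2<8a\ep$, take $\phi=A\,e^{-X/2}\sin(\pi X/L)$ on $[0,L]$ and zero
elsewhere. Then
\begin{equation}
J=\frac{A^2L}{2}
\left[2a\ep-C^2\left(\frac14+\frac{\pi^2}{L^2}\right)\right]+O(A^3).
\end{equation}
This is positive if $L$ is chosen large and then $A$ small.

Otherwise, by (\ref{Cstar}) and the symmetry of $W$, we may assume
$a<1/3$ and $C<c=1+a$. Now a profile of large amplitude is needed. Let
$\psi$ solve
\begin{equation}\label{psi}
\psi_X+(1+C^2\phi_X^2)\psi=W(\phi),
\end{equation}
with $\psi=W$ for large negative $X$. The function
$\mathcal J=e^X(\psi-1)$ obeys
\begin{equation}\label{Jeq}
\mathcal J_X+C^2\phi_X^2\mathcal J=e^X(W-1-C^2\phi_X^2),
\end{equation}
so $\mathcal J=J[\phi]$ for large positive $X$.

Take $w$ and $\xi=\theta/(2a+\theta)$ from (\ref{w}). They satisfy
$w'=c\,\xi w$ and $0\le\xi<\ep/c<1$. Fix a positive solution $\varphi$ of
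$\varphi_X=-\xi(\varphi)/c$ on the whole line. Since
$\xi=\ep\varphi+O(\varphi^2)$, it decays like $e^{-\ep X/c}$. The
condition $a<1/3$ means $2\ep>c$, so
\begin{equation}\label{decay}
e^X\varphi^2\to0\qquad(X\to\infty).
\end{equation}
Let $\phi=\varphi$ on $[X_1,X_2]$. Keep $\phi$ constant for $X\le X_1$,
and bring it linearly to zero on $[X_2,X_2+1]$.

Put $H=e^Xw^2(\varphi)$ and
$\mathcal I=\exp(-c^2\int_X^\infty\varphi_X^2)$. Then
\begin{equation}
(\mathcal IH)_X=\mathcal Ie^XW=(1-\xi^2)\,\mathcal IH ,
\end{equation}
so $\mathcal IH\to0$ as $X\to-\infty$. On $[X_1,X_2]$ we have $W\ge1$ and
$C^2\phi_X^2<1$, and (\ref{psi}) gives $\psi\ge1/2$. On the same interval
\begin{equation}
\left[\mathcal I(e^X\psi-H)\right]_X
=(c^2-C^2)\,\mathcal I\varphi_X^2e^X\psi .
\end{equation}
We integrate this and use $H\ge e^X$ to find
\begin{equation}
\mathcal I(X_2)\mathcal J(X_2)\ge-\mathcal I(X_1)H(X_1)
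+\frac{c^2-C^2}{2}\int_{X_1}^{X_2}\mathcal I\varphi_X^2e^XdX .
\end{equation}
Fix $X_1$ sufficiently negative. Then $\mathcal J(X_2)\ge J_0$ for some
constant $J_0>0$ and all large $X_2$. With $\varphi_2=\varphi(X_2)$,
Eq.~(\ref{Jeq}) on the last interval gives
\begin{equation}
J[\phi]\ge J_0e^{-C^2\varphi_2^2}-C^2\varphi_2^2e^{X_2+1}.
\end{equation}
By (\ref{decay}) this is positive for large $X_2$, as claimed.

\paragraph{Failure of the van der Waals diagram.}
Fix a profile with $J[\phi]>0$, and insert $u(x)=\phi(\nu(x-y))$ into
(\ref{mass1}), where $y$ is a constant. We use
\begin{equation}\label{upper}
\Delta_0\le\frac\kappa\nu\rho^\nu+\frac{p}{n-a}\rho^{\nu+2\ep}.
\end{equation}
With only the first term, and with the integral extended to the whole
line, (\ref{mass1}) equals $-(\kappa/\nu)e^{\nu y}J[\phi]$. Removing the
region $x<x_+$ raises this by at most $(\kappa/\nu)\rho_+^\nu\sup(W-1)$.
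The second term of (\ref{upper}) contributes only where $\dot u\ne0$.
Thus
\begin{equation}
\mu-\mu_0(x_+)\le-c_1e^{\nu y}+c_2\rho_+^\nu+c_3\,p\,e^{(\nu+2\ep)y},
\end{equation}
where the $c_i>0$ depend only on $n$ and $\alpha$. Choose $y$ so that
$p\,e^{2\ep y}=c_1/(2c_3)$. The right side is then negative whenever
$p\rho_+^{2\ep}$ is below a positive constant that depends only on $n$
and $\alpha$.

On the small black hole branch $\rho_+<\rho_c$, so (\ref{crit}) gives
\begin{equation}\label{small}
p\rho_+^{2\ep}<\frac{\nu\kappa}{N}\,\frac{P}{P_c}.
\end{equation}
\emph{Therefore, if $\alpha<\alpha_*$ and $P/P_c$ is below a positive
constant depending only on $n$ and $\alpha$, no small exact black hole
minimizes the mass at its entropy and charge. In particular $G<G_0$ for
all $0<T\le T_*(P,Q)$.}

\paragraph{The range $\alpha^2\le1/n$.}
We have $\ep^2-C^2=1-na$, so in this range $\eta\equiv\ep^2/a\ge\nu$.
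Define $y$ by $\kappa ae^{2\nu y}=2z$. For any $x_+<y$, now without the
restriction $x_+>x_e$, take
\begin{equation}
u=\frac\ep a(y-x)\quad(x\le y),\qquad u=0\quad(x\ge y).
\end{equation}
For $x\ge y$ we have $\Sigma=\dot\mu_0>0$. For $x<y$ we have
$a\dot u^2=\eta$ and $\rho^{2\nu}e^{2\eta(y-x)}\ge e^{2\nu y}$, so
\begin{equation}
\Sigma\ge\kappa a\rho^\nu e^{2\eta(y-x)}-z\rho^{-\nu}
\ge\tfrac12\kappa a\rho^\nu e^{2\eta(y-x)}>0 .
\end{equation}
These are therefore black hole data, and
\begin{equation}
\mu=\mu_0(y)-\int_{x_+}^ye^{-\eta(y-x)}\Sigma\,dx
\le\mu_0(y)-\tfrac12\kappa ae^{\nu y}(y-x_+).
\end{equation}
Letting $x_+\to-\infty$, we see that \emph{the mass is unbounded below
for $0<\alpha^2\le1/n$, and $G=-\infty$ for all $T,P,Q$.}

\paragraph{The range $\alpha^2>1/n$.}
Now $C>\ep$, and $C>a$ always holds. The ratio $W'^2/[4(W-1)^2]$ tends to
$\ep^2$ as $u\to\infty$ and to $a^2$ as $u\to-\infty$. The ratio
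$W'^2/(W-1)$ is bounded on bounded sets. So for a large constant $L$,
\begin{equation}
\vartheta\equiv\sup_{u\ne0}\frac{W'^2}{4C^2(W-1)(W-1+L)}<1 .
\end{equation}
Choose $0<d<1-\vartheta$, and define $K$ by $K[1-\vartheta/(1-d)]=1$.
Take
\begin{equation}
B=\mu_0-m_*+\frac{K\kappa}{\nu}\rho^\nu(W-1),\qquad
m_*=\min_{x\ge x_+}\left(\mu_0-\frac{LK\kappa}{\nu}\rho^\nu\right).
\end{equation}
Then $B\ge(K\kappa/\nu)\rho^\nu(W-1+L)$, and hence
\[
B_u\dot u+(1-d)a\dot u^2B\ge-\frac{B_u^2}{4a(1-d)B}
\ge-\frac{\vartheta}{1-d}K\kappa\rho^\nu(W-1).
\]
This gives $\mathcal DB\ge d\,a\dot u^2B$. Multiplying (\ref{Z}) by
$\sigma$ and integrating, we obtain for all black hole data
\begin{equation}\label{coerc}
\mu-m_*\ge d\int_{x_+}^\infty(\mu_0-m_*)\,\dot\sigma\,dx\ge0 .
\end{equation}
Consequently
$\mu-\tau\rho_+^N/N\ge\min_x\,[\,g-LK\kappa\rho^\nu/\nu\,]$. This minimum
is finite because $n-a>N>\nu$, so $G>-\infty$.

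The same estimate produces new solutions. Fix $x_+>x_e$ such that some
Lipschitz profile has $\mu<\mu_0(x_+)$. The ratio $\dot\mu_0/\rho^\nu$ is
positive and increasing on $[x_+,\infty)$, and $|W'|\le2W$. Hence
\begin{equation}
\ell_0=\sup_{x\ge x_+,\ u}\frac{\kappa\rho^\nu|W'|}{2a\Sigma}<\infty .
\end{equation}
Choose $\ell$ larger than $\ell_0$ and than the Lipschitz constant of
that profile. We minimize $\mu$ over profiles that satisfy (\ref{adm})
and $|\dot u|\le\ell$.

On $[x_+,\infty)$ the function $\mu_0-m_*$ is at least a positive
multiple of $\rho^{n-a}$. So along a minimizing sequence $u_i$,
Eq.~(\ref{coerc}) bounds $\int\rho^{n-a}\dot\sigma_i\,dx$. It follows
that $\sigma_i\ge1/2$ beyond a fixed radius. The condition
$|\dot u_i|\le\ell$ then bounds $\sigma_i$ away from zero everywhere.
Thus $\int\rho^{n-a}\dot u_i^2dx$ is bounded, and
$\rho^\nu(W(u_i)-1)\le\text{const}\cdot\rho^{-2\ep}$.

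A subsequence of the $\dot u_i$ converges weakly in this weighted $L^2$
space. The limit defines a profile $u$ in the same class, with $u_i\to u$
and $\limsup\sigma_i\le\sigma$ pointwise. The integrand of (\ref{mass2})
decreases with $\sigma$ and has an integrable lower bound. By Fatou's
lemma, $u$ is a minimizer.

For a bounded $\delta\dot u$ of bounded support, the linearized
constraint gives
\begin{equation}
\delta\mu=\int_{x_+}^\infty\sigma\left(2a\Delta\dot u\,\delta\dot u
-\kappa\rho^\nu W'\delta u\right)dx
=2a\int_{x_+}^\infty\sigma\Delta\,(\dot u-v)\,\delta\dot u\,dx ,
\end{equation}
where
\begin{equation}\label{v}
v(x)=-\frac{\int_{x_+}^x\sigma\kappa\rho^\nu W'dx}
{2a\int_{x_+}^x\sigma\Sigma\,dx},\qquad |v|\le\ell_0<\ell .
\end{equation}
The choice $\delta\dot u=v-\dot u$ on any bounded interval is an allowed
direction. Minimality therefore forces $\dot u=v$, which is the integral
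of the static dilaton equation (\ref{dil}).

Equation (\ref{v}) expresses $\dot u$ as a ratio of two averages over
$[x_+,x]$, with a positive denominator. By iteration $u$ is smooth up to
$x_+$. Also $\dot\Delta(x_+)=\Sigma(x_+)>0$ and $\sigma(x_+)>0$, so the
horizon is regular and nondegenerate.

\emph{Thus for $1/n<\alpha^2<\alpha_*^2$ and small $P/P_c$, each small
exact black hole is accompanied by a regular static black hole with
$u\not\equiv0$, the same $S$, $Q$, $P$ and asymptotics, and strictly
smaller mass.}

\subsection{The profile depends on time}\label{s5}

We linearize (\ref{con})--(\ref{dil}) about an exact black hole with
$T>0$. Since $W'(0)=0$, the first order change of $\Delta$ is a constant
shift of the mass, and that of $\sigma$ vanishes. The dilaton equation
decouples:
\begin{equation}\label{master}
\frac{\rho^{2N}}{\Delta_0}\,\partial_{\tb}^2u
=\partial_x(\Delta_0\dot u)+2k(n-2)\rho^\nu u .
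\end{equation}
Perturbations of finite energy evolve by the Friedrichs extension of the
form
\begin{equation}
\mathcal E[u]=\int_{x_+}^\infty
\left[\Delta_0\dot u^2-2k(n-2)\rho^\nu u^2\right]dx
\end{equation}
in $L^2(\rho^{2N}\Delta_0^{-1}dx)$. There is no growing mode if
$\mathcal E\ge0$ on functions of compact support. For $k\le0$ this is
evident.

Let $k=1$ and $a<1$, so that $k(n-2)=\ep\kappa$. Put
$f=\rho^\nu-\rho_+^\nu$. Since $\Delta_0=\kappa f^2/(\nu\rho^\nu)+E$,
with $E\ge0$ as in section \ref{s3}, we have
$\Delta_0\ge\kappa f^2/\dot f$. Integration by parts and the
Cauchy--Schwarz inequality give
$\int\dot fu^2dx\le4\int(f^2/\dot f)\dot u^2dx$. Therefore
\begin{equation}
\mathcal E[u]\ge\frac\kappa4(\nu-8\ep)\int_{x_+}^\infty\rho^\nu u^2dx,
\qquad \nu-8\ep=n+9\alpha^2-10 .
\end{equation}

Conversely, let $\nu<8\ep$. Take $u=\rho^{-\nu/2}\sin[\pi(x-x_+)/L]$ on
$[x_+,x_++L]$ and zero elsewhere. By (\ref{upper}),
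\begin{equation}
\mathcal E[u]\le\frac{\kappa L}{2\nu}\left[
\left(1+\frac{p\rho_+^{2\ep}}{\kappa}e^{2\ep L}\right)
\left(\frac{\nu^2}{4}+\frac{\pi^2}{L^2}\right)-2\ep\nu\right].
\end{equation}
This is negative if $L$ is chosen large and then $p\rho_+^{2\ep}$ small.

It remains to see that the negative spectrum consists of eigenvalues.
With $dx_*=\rho^Ndx/\Delta_0$, Eq.~(\ref{master}) takes Schr\"odinger
form for $\rho^{N/2}u$. The potential decays exponentially in $x_*$ at
the horizon. Infinity is at a finite value of $x_*$, and there the
potential tends to $+\infty$ like an inverse square. So the essential
spectrum is $[0,\infty)$, and a negative value of $\mathcal E$ implies an
exponentially growing mode.

Using (\ref{small}), we conclude that \emph{for $n+9\alpha^2\ge10$ no
spherical black hole of the family has a growing radial mode. For
$n+9\alpha^2<10$ and small $P/P_c$, every black hole on the small branch
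has one, although its heat capacity is positive.}

\section{Discussion and Conclusions}

We have determined when the van der Waals diagram of charged topological
dilaton black holes survives a free dilaton profile. The cases in which
the exact family has a critical point are listed below.
\begin{center}
\begin{tabular}{lll}
\hline
horizon & coupling & free energy\\
\hline
$k=1$ & $0<\alpha^2\le1/n$ & $G=-\infty$\\
$k=1$ & $1/n<\alpha^2<\alpha_*^2$ &
$G$ finite; $G<G_0$ at low $P$ and $T\le T_*$\\
$k=1$ & $\alpha_*^2\le\alpha^2<1$ & $G=G_0$; transition for $P<P_c$\\
$k=-1$ & $\alpha^2>1$ & $G=G_0$; transition for $P>P_c$\\
\hline
\end{tabular}
\end{center}

The last line answers the question about $k=-1$ raised in \cite{ZZMZ}.
For $\alpha^2<1$ the formal critical point with negative temperature is
not realized. For $\alpha^2>1$ the terms $\kappa\rho^{-\ep}$ and
$p\rho^\ep$ in the temperature exchange roles. The curvature term now
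stabilizes large black holes, while the pressure term is the one that
falls with the radius. This is why the coexistence line lies on the high
pressure side of the critical point.

The equation of state alone does not distinguish the three spherical
cases. Two dilatonic examples are plotted in \cite{ZZMZ}, namely
$\alpha=0.6$ with $n=3$ and with $n=10$, and both have van der Waals
isotherms. The second satisfies $\alpha>\alpha_*$, so its phase diagram
is the equilibrium one. The first has $n+9\alpha^2=6.24$, so its small
black holes are dynamically unstable at low pressure. There is no
conflict with the stability of the Reissner--Nordstr\"om--AdS solution.
The limit $\alpha\to0$ is singular, because the first term of (\ref{pot})
leaves a finite tachyonic mass in (\ref{master}).

When $n'=Na/\ep$ is an integer larger than one, the spherical theory is
the reduction of Einstein--Maxwell--AdS gravity on $S^{n'}$, as in
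\cite{GK}. The field $u$ measures the relative size of the two factors of
$S^N\times S^{n'}$. Equation (\ref{master}) is then the tensor mode
equation of \cite{GH,Hartnoll,KI}, and $n+9\alpha^2\ge10$ is the known
condition $N+n'\ge9$. Section \ref{s5} extends this to every real
coupling and applies it to the coexistence line.

The nonlinear threshold $\alpha_*$ agrees with the linear one only for
$4\le n\le7$. In four dimensions, for instance, the small black holes
with $7/9\le\alpha^2<4/5$ have no growing radial mode, yet at low
pressure they are not the states of least mass. The threshold passes
through $(N,n')=(2,8)$, $(3,6)$, $(6,3)$ and $(8,2)$. These dimensions
are known from the integrable cases of the doubly warped Ricci-flat
equations \cite{GIM,DW}. The equality case of (\ref{poly}) is the
counterpart of that integrability for real $\alpha$.

Our results are classical and concern configurations with the symmetry of
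the horizon. The instabilities and the inequality $G<G_0$ persist if more
configurations are admitted, but the statements of stability are proved
only in this sector. For $1/n<\alpha^2<\alpha_*^2$ we have shown that the
van der Waals diagram fails at low pressure and that new static black
holes exist. We have not determined the diagram that replaces it, nor
whether the critical point (\ref{crit}) remains an absolute minimum in
that range.

\end{document}
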